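\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Hi}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\Be}{\operatorname{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dto}{\xrightarrow{\;d\;}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
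\newtheorem{openquest}{Question}

\title{\bf Sample autocovariance operators of Hilbert space-valued linear processes: the full memory range and exact conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the scaling limits of the sample autocovariance operators of a Hilbert space-valued linear process with coefficients $(j+1)^{T-I}$, for every bounded self-adjoint $T$ for which the process is square integrable. This settles the boundary and mixed cases left open by D\"uker and Zoubouloglou. Under a fourth moment the limit consists of two Gaussian fields and a Rosenblatt field. The natural power scaling can fail in the mixed case, and we give a scaling that works for every $T$. With only two moments, we prove necessary and sufficient conditions for convergence under either scaling, and in particular for convergence to the Hilbert space-valued Rosenblatt distribution. For arbitrary operator coefficients, we prove a necessary and sufficient condition for the central limit theorem at rate $\sqrt N$.
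\end{abstract}

\section{Introduction}

This paper determines when the sample autocovariance operators of a linear process in a Hilbert space converge, and identifies their limits. Let $\Hi$ be a real separable Hilbert space. Let $\{\eps_n\}_{n\in\ZZ}$ be i.i.d., centered and $\Hi$-valued with $\EE\|\eps_0\|^2<\infty$, and let $u_0,u_1,\dots$ be bounded operators on $\Hi$. We study
\begin{equation}\label{eq:X}
X_n=\sum_{j=0}^\infty u_j\eps_{n-j},\qquad\text{where}\quad \sum_{j=0}^\infty\EE\|u_j\eps_0\|^2<\infty .
\end{equation}
The condition in \eqref{eq:X} says only that the series converges in mean square. It is assumed throughout. Our object is the difference between the $\Hi^{\otimes2}$-valued quantities
\[
\widehat\Gamma_{N,h}\doteq\frac1N\sum_{n=1}^NX_{n+h}\otimes X_n
\qquad\text{and}\qquad
\Gamma_h\doteq\EE(X_h\otimes X_0).
\]

\citet{Mas} proved a central limit theorem (CLT) for $\sqrt N(\widehat\Gamma_{N,h}-\Gamma_h)$ when $\sum_j\|u_j\|_\op<\infty$ and $\EE\|\eps_0\|^4<\infty$. Our starting point is \citet{DZ}, who treat two regimes of long-range dependence. In their \emph{first regime}, $\sum_j\|u_j\|_\op^{4/3}<\infty$, and the CLT persists. Their \emph{second regime} concerns the model
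\begin{equation}\label{eq:power}
u_j=(j+1)^{T-I},\qquad T\text{ bounded and self-adjoint}.
\end{equation}
Up to a unitary map, $\Hi=L^2(\YY,\mu)$ and $T$ is multiplication by a function $d$. Put $\sigma^2(r)=\EE\eps_0(r)^2$. They obtain an infinite-dimensional Rosenblatt limit under the hypotheses
\begin{equation}\label{eq:DZ}
\frac14<d<\frac12,\qquad \EE\|\eps_0\|_{L^4(\YY)}^4<\infty,\qquad
\int_\YY\frac{\sigma^2(r)}{(1-2d(r))(4d(r)-1)}\,\mu(dr)<\infty .
\end{equation}
In their Question 3 they conjecture that the limit is Gaussian when $d\le1/4$. Their Question 4 asks what happens when $d$ takes values below, at and above $1/4$; no candidate limit is proposed there. Their Question 2 asks how far \eqref{eq:power} can be relaxed.

We prove the following.
\begin{itemize}
\item For \eqref{eq:power} with arbitrary $T$, Theorem~\ref{th:all} gives a necessary and sufficient condition for convergence and identifies the limit. Under a scaling adapted to the variance, $\EE\|\eps_0\|^4<\infty$ is enough (Corollary~\ref{cor:four}). This answers Questions 3 and 4.
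\item In the first and second regimes, Theorems~\ref{th:first} and~\ref{th:second} replace the known sufficient conditions by necessary and sufficient ones. For instance, if the spectrum of $T$ lies in $(1/4,1/2)$, the Rosenblatt limit holds if and only if $N\PP(\|N^{-T}\eps_0\|>1)\to0$.
\item Theorem~\ref{th:general} extends the mixed limit to coefficients that need not commute and behave like powers only asymptotically, with no uniformity over $\YY$. This bears on Question 2.
\end{itemize}

Several of these phenomena are known in finite dimensions. \citet{Hannan} showed that, given four moments, square integrability of the spectral densities is necessary and sufficient for the CLT. Scalar long-memory processes were studied by \citet{Hosking}, who also treats $d=1/4$, and by \citet{HK}, who allow regularly varying tails. The closest result on mixed memory is that of \citet{D20} for vectors. It assumes five moments and omits pairs of coordinates whose memory parameters add up to $1/2$. See also \citet{BT}.

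In infinite dimensions, partial sums of \eqref{eq:X} under \eqref{eq:power} were studied by \citet{CR} and \citet{D18}. For Gaussian sequences, general nonlinear functionals are treated by \citet{DZ24} in the central case and by \citet{DRZ} in the non-central case. The latter work assumes simultaneously diagonalizable spectral density operators and requires every nonzero output coordinate to be non-central, so it does not cover the boundary or mixed cases.

As in \citet{HK} and \citet{DZ}, we separate diagonal from off-diagonal terms. We replace the diagonal terms by an i.i.d.\ sum, in the spirit of \citet{PS}. The main point is that, under \eqref{eq:power}, the error of this replacement is negligible with no assumption beyond \eqref{eq:X}. The necessity proofs use symmetrization and the Paley--Zygmund inequality, an idea familiar from $U$-statistics \citep{GZ}.

Section~\ref{s:prelim} fixes notation and defines the scalings. Section~\ref{s:main} states the results, and Section~\ref{s:fields} constructs the limits. The proofs are in Section~\ref{s:proofs}, and Section~\ref{s:open} lists what remains open. Appendix~\ref{s:app} contains four auxiliary lemmas.

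\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}

Tensor products are Hilbert tensor products, and $L^2(\YY)^{\otimes2}=L^2(\YY^2)$. We write $(f\otimes g)^\top=g\otimes f$, and $\|f\|_\op$ for the norm of a two-fold tensor $f$ as a bilinear form. Bounded functions on $\YY^2$ act on $L^2(\YY^2)$ by multiplication. We always take $N\ge3$, and we set $u_j=0$ for $j<0$ and $y_+^c=0$ for $y\le0$.

If uniformly bounded functions $\psi_N$ converge pointwise to $\psi$, the multiplication operators converge uniformly on compact subsets of $L^2(\YY^2)$. Hence
\begin{equation}\label{eq:strong}
(\psi_N-\psi)Y_N\to0\ \text{ in probability for every tight sequence }\{Y_N\}.
\end{equation}

\subsection{Off-diagonal forms}

Let $\varrho$ be the law of $\eps_0$. For a separable Hilbert space $\KK$, let $\cL(\KK)$ consist of the centered elements of $L^2(\varrho;\KK)$, and put $\cL\doteq\cL(\RR)$. We view $f\otimes g\in\cL(\KK)^{\otimes 2}$ as the function $(e,e')\mapsto f(e)\otimes g(e')$. For an array $k=(k_{ij})_{i,j\in\ZZ}$ in $\cL(\KK)^{\otimes2}$, orthogonality of the terms belonging to different pairs $\{i,j\}$ gives
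\begin{equation}\label{eq:Q}
Q(k)\doteq\sum_{i\ne j}k_{ij}(\eps_i,\eps_j),\qquad \EE\|Q(k)\|^2\le2\sum_{i,j}\|k_{ij}\|^2 .
\end{equation}
We call $\sum_{i,j}\|k_{ij}\|^2$ the \emph{mass} of the array.

A \emph{filter} is a square summable sequence $x=(x_j)$ in $\cL(\KK)$ with $x_j=0$ for $j<0$. For filters $x,y$, put
\[
t_x(l)\doteq\sum_p\langle x_{p+l},x_p\rangle,\qquad
\alpha_l\doteq\sum_px_{p+l}\otimes y_p,\qquad
k^{N,h}_{ij}\doteq\sum_{n=1}^Nx_{n+h-i}\otimes y_{n-j}.
\]
Then
\begin{equation}\label{eq:mass}
\sum_{i,j}\|k_{ij}^{N,h}\|^2=\sum_{m,n=1}^Nt_x(m-n)t_y(m-n),\qquad
\sum_i\|k^{N,h}_{i,i+l}\|^2\le Nt_x(0)t_y(0)\quad(l\in\ZZ).
\end{equation}
The identity follows by expanding the square. For the inequality, let $c^2=t_x(0)t_y(0)$. Cauchy--Schwarz gives both $\|k^{N,h}_{ij}\|\le c$ and $\sum_i\|k^{N,h}_{i,i+l}\|\le Nc$.

\subsection{Properties of the linear process}

For $e,e'\in\Hi$, define
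\[
|e|_u^2\doteq\sum_j\|u_je\|^2,\qquad A_l(e,e')\doteq\sum_pu_{p+l}e\otimes u_pe'.
\]
The second series converges absolutely when $|e|_u$ and $|e'|_u$ are finite, and $\|A_l(e,e')\|\le|e|_u|e'|_u$. We have $\EE|\eps_0|_u^2<\infty$ and $\Gamma_h=\EE A_h(\eps_0,\eps_0)$.

The maps $e\mapsto u_je$ form a filter in $\cL(\Hi)$. When $x$ and $y$ both equal this filter, $t_x(l)=\EE\langle X_l,X_0\rangle=\Tr\Gamma_l$ and $\alpha_l=A_l$, and we denote the array $k^{N,h}$ by $K^{N,h}$. Put
\[
\theta_{ip}\doteq\one_{\{1\le i+p\le N\}}-\one_{\{1\le i\le N\}},\qquad
\Theta_i(e)\doteq\sum_{p\ge0}\theta_{ip}\,u_{p+h}e\otimes u_pe ,
\]
and note that $\sum_i|\theta_{ip}|=2(p\wedge N)$. Multiplying out the series gives, for $h\ge0$,
\begin{equation}\label{eq:dec}
N(\widehat\Gamma_{N,h}-\Gamma_h)=O_{N,h}+D_{N,h}+R_{N,h},
\end{equation}
where
\[
O_{N,h}\doteq Q(K^{N,h}),\quad
D_{N,h}\doteq\sum_{n=1}^N\big(A_h(\eps_n,\eps_n)-\Gamma_h\big),\quad
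R_{N,h}\doteq\sum_i\big(\Theta_i(\eps_i)-\EE\Theta_i(\eps_i)\big).
\]
Here $D_{N,h}+R_{N,h}$ is the centered sum of the diagonal terms $K_{ii}^{N,h}(\eps_i,\eps_i)$. The diagonal series converge absolutely in $L^1$ and the off-diagonal series converges in $L^2$. Thus \eqref{eq:dec} follows by truncating \eqref{eq:X} and passing to the limit in $L^1$.

\subsection{Memory functions and scalings}\label{ss:scal}

Let $\Hi=L^2(\YY,\mu)$ with $\mu$ $\sigma$-finite. Choosing jointly measurable versions, we obtain for almost every $r$ a real filter $x^r_j(e)\doteq(u_je)(r)$. Write $t_r\doteq t_{x^r}$ and $v(r)\doteq t_r(0)=\EE X_0(r)^2$. The function $v$ is integrable. The process vanishes on $\{v=0\}$, so we remove that set from its domain. For almost every $(r,s)$, the variable $O_{N,h}(r,s)$ is the form $Q(k^{N,h})$ built from $x^r$ and $x^s$.

We say that the process has \emph{memory function} $d:\YY\to(-\infty,1/2)$ if $d$ is measurable and, for almost every $r$,
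\begin{equation}\label{eq:P}
(j+1)^{1-d(r)}x_j^r\to\phi_r\ \text{ in }\cL,\qquad\text{with }\phi_r\ne0\text{ whenever }d(r)>0 .
\end{equation}
We discard the exceptional null set and put $\sigma(r,s)\doteq\langle\phi_r,\phi_s\rangle$ and $\sigma^2(r)\doteq\sigma(r,r)$.

The model \eqref{eq:power} is a special case. The spectral theorem provides a unitary map $U:\Hi\to L^2(\YY,\mu)$ that turns $T$ into multiplication by a bounded function $d$. We identify the two spaces; statements about $L^2(\YY^2)$ are carried back to $\Hi^{\otimes2}$ by $U^*\otimes U^*$. Then $x_j^r=(j+1)^{d(r)-1}\phi_r$ with $\phi_r(e)=e(r)$. The condition in \eqref{eq:X} means that $d<1/2$ almost everywhere on $\{\sigma^2>0\}$ and that $\int\sigma^2/(1-2d)\,d\mu<\infty$. Moreover,
\[
A_h(e,e)=z_h\cdot(e\otimes e),\qquad z_h(r,s)\doteq\sum_{q\ge1}(q+h)^{d(r)-1}q^{d(s)-1}\le z_0(r,s).
\]

We need some elementary estimates. For $a<1/2$, let $g_a(l)\doteq\sum_{q\ge1}q^{a-1}(q+|l|)^{a-1}$, so that $t_r=\sigma^2(r)g_{d(r)}$ under \eqref{eq:power}. For $0<a<1/2$, let $c_a\doteq\Be(a,1-2a)=\int_0^\infty y^{a-1}(1+y)^{a-1}dy$, where $\Be$ is the beta function. Comparing sums with integrals gives, for $0<a<1/2$,
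\begin{equation}\label{eq:g}
\begin{gathered}
g_a(l)\ge\frac{(|l|+1)^{2a-1}}{1-2a},\qquad g_a(l)\le c_a|l|^{2a-1}\ \ (l\neq0),\qquad g_a(0)\le\frac2{1-2a},\\
\frac1{1-2a}\le c_a\le\frac1a+\frac1{1-2a}.
\end{gathered}
\end{equation}
If real filters satisfy $(j+1)^{1-a}x_j\to\phi$ and $(j+1)^{1-a'}x'_j\to\phi'$ with $a,a'\in(0,1/2)$, then, as $l\to\infty$,
\begin{equation}\label{eq:cov}
l^{1-a-a'}\sum_j\langle x_{j+l},x'_j\rangle
=\int_0^\infty\big\langle l^{1-a}x_{\lfloor ly\rfloor+l},\,l^{1-a'}x'_{\lfloor ly\rfloor}\big\rangle\,dy
\to\langle\phi,\phi'\rangle\Be(a',1-a-a').
\end{equation}
Indeed, the integrand is dominated by a multiple of $(1+y)^{a-1}y^{a'-1}$.

From now on, $a=d(r)$ and $b=d(s)$ whenever a point $(r,s)$ is under discussion. Split $\YY^2$ into
\[
\Lambda_-\doteq\{a+b<\tfrac12\},\qquad\Lambda_0\doteq\{a+b=\tfrac12\},\qquad\Lambda_+\doteq\{a+b>\tfrac12\}.
\]
Let $\one_-$ be the indicator of $\Lambda_-$, and let $\one_\ge\doteq1-\one_-$. On $\Lambda_0\cup\Lambda_+$, both $a$ and $b$ are positive. At a point of $\Lambda_-$, both can be increased to positive numbers whose sum is still below $1/2$.

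Let $\nu_N$ equal $N^{1/2}$ on $\Lambda_-$, $(N\log N)^{1/2}$ on $\Lambda_0$, and $N^{a+b}$ on $\Lambda_+$. Put $V_N(r,s)\doteq\sum_{m,n=1}^N|t_r(m-n)t_s(m-n)|$. By \eqref{eq:g} and \eqref{eq:cov}, $V_N/\nu_N^2$ converges pointwise to the finite, positive function
\begin{equation}\label{eq:kappa}
\kappa(r,s)\doteq
\begin{cases}
\sum_{l\in\ZZ}|t_r(l)t_s(l)|&\text{on }\Lambda_-,\\[2pt]
2c_ac_b\,\sigma^2(r)\sigma^2(s)&\text{on }\Lambda_0,\\[2pt]
\dfrac{c_ac_b\,\sigma^2(r)\sigma^2(s)}{(a+b)(2a+2b-1)}&\text{on }\Lambda_+.
\end{cases}
\end{equation}
We use two scalings $w_N$, and in each case write $w\doteq\lim_Nw_N\nu_N$:
\begin{align*}
&\text{the \emph{power scaling}:}&& w_N=1/\nu_N,&& w=1;\\
&\text{the \emph{variance scaling}:}&& w_N=\big((v\otimes v)/V_N\big)^{1/2},&& w=\big((v\otimes v)/\kappa\big)^{1/2}.
\end{align*}
In the two regimes of \citet{DZ}, the power scaling is the one used there. Under \eqref{eq:power}, both scalings depend only on $N$, $a$ and $b$, and not on the law of the innovations. If also $\inf d>0$, then \eqref{eq:g} shows that the variance scaling is uniformly comparable to $(N\sum_{l=1}^Nl^{2a+2b-2})^{-1/2}$.

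\section{Main Results}\label{s:main}

We begin with the rate $\sqrt N$, where no structure is imposed on the coefficients.

\begin{theorem}[First regime]\label{th:first}
For every linear process \eqref{eq:X}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\sqrt N\,\|\widehat\Gamma_{N,0}-\Gamma_0\|$ is bounded in probability.
\item For every $H$, the vector $\sqrt N(\widehat\Gamma_{N,h}-\Gamma_h)_{h=0}^H$ converges in distribution to a centered Gaussian element of $(\Hi^{\otimes2})^{H+1}$.
\item Both of the following hold:
\begin{gather}
\sum_{l\ge0}(\Tr\Gamma_l)^2<\infty,\label{eq:trace}\\
\EE\|A_0(\eps_0,\eps_0)\|^2=\sum_{p,q\ge0}\EE\langle u_p\eps_0,u_q\eps_0\rangle^2<\infty.\label{eq:mom}
\end{gather}
\end{enumerate}
In that case the limit has the same covariance operator as $(M_{0,h})_{h=0}^H$, where
\begin{equation}\label{eq:M}
M_{n,h}\doteq\sum_{i\vee j=n}A_{h+j-i}(\eps_i,\eps_j)-\Gamma_h .
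\end{equation}
\end{theorem}

By Young's convolution inequality, $\sum_j\|u_j\|_\op^{4/3}<\infty$ implies \eqref{eq:trace}. Together with $\EE\|\eps_0\|^4<\infty$, it also implies \eqref{eq:mom}. So Theorem~\ref{th:first} contains the CLT of \citet[Theorem 3.1]{DZ}.

We now come to the main theorem. Given a scaling $w_N$, put
\[
Z_{N,h}\doteq Nw_N(\widehat\Gamma_{N,h}-\Gamma_h),\qquad S_N\doteq w_ND_{N,0}.
\]
Under \eqref{eq:power}, $S_N=w_Nz_0\sum_{n=1}^N(\eps_n\otimes\eps_n-\sigma)$ is a sum of i.i.d.\ terms. The field $\mathfrak M_h$ below is constructed in Section~\ref{s:fields}. It is Gaussian on $\Lambda_-\cup\Lambda_0$ and equals the Rosenblatt field $\mathfrak R$ on $\Lambda_+$.

\begin{theorem}[Full memory range]\label{th:all}
Assume \eqref{eq:X} and \eqref{eq:power}, and let $w_N$ be the power scaling or the variance scaling. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
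\item $Z_{N,0}$ converges in distribution in $L^2(\YY^2)$.
\item For every $H$, $(Z_{N,h})_{h=0}^H$ converges in distribution in $L^2(\YY^2)^{H+1}$.
\item $S_N$ converges in distribution in $L^2(\YY^2)$, and
\begin{equation}\label{eq:E}
\int_{\YY^2}w^2\kappa\,d\mu^{\otimes2}<\infty .
\end{equation}
\end{enumerate}
In that case,
\begin{equation}\label{eq:limit}
(Z_{N,h})_{h=0}^H\dto\Big(w\,\mathfrak M_h+\frac{z_h}{z_0}\,S\Big)_{h=0}^H,
\end{equation}
where $S$ has the limit law of $\one_\ge S_N$ and is independent of $(\mathfrak M_h)_{h\ge0}$. For the variance scaling, \eqref{eq:E} always holds.
\end{theorem}

\begin{corollary}\label{cor:four}
Assume \eqref{eq:X}, \eqref{eq:power} and $\EE\|\eps_0\|^4<\infty$. With the variance scaling,
\[
(Z_{N,h})_{h=0}^H\dto(w\,\mathfrak M_h)_{h=0}^H .
\]
With the power scaling, the same holds if $\kappa$ is integrable, and otherwise $Z_{N,0}$ does not converge in distribution.
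\end{corollary}

\begin{remark}
\begin{enumerate}
\item If $d\le1/4$, then $\Lambda_+$ is empty and the limit in Corollary~\ref{cor:four} is Gaussian, as \citet{DZ} conjectured. The logarithm appears exactly on $\{d=1/4\}\times\{d=1/4\}$.
\item The power scaling fails in very simple mixed models. Take $\YY=[0,1]$ with Lebesgue measure, $\sigma^2\equiv1$ and $d(r)=1/8+r/4$. Then $\kappa\ge2/(r+s-1)$ on $\Lambda_+=\{r+s>1\}$, which is not integrable. So there is no limit under the power scaling, even for Gaussian innovations.
\item The term $S$ can be nonzero. If $\Hi=\RR$, $1/4<d<1/2$ and $\PP(|\eps_0|>t)\sim t^{-1/d}$, then $S$ is stable of index $1/(2d)$. This case lies on the line between the two parts of Theorem 3.1 in \citet{HK}.
\end{enumerate}
\end{remark}

In the second regime the conditions become explicit. Put $\xi_N\doteq\sum_j(N^{-T}u_j\eps_0)^{\otimes2}$.

\begin{theorem}[Second regime]\label{th:second}
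Assume \eqref{eq:X} and \eqref{eq:power} with $1/4<d<1/2$, and fix $H\ge0$. Then
\begin{equation}\label{eq:ros}
\big(N(N^{-T}\otimes N^{-T})(\widehat\Gamma_{N,h}-\Gamma_h)\big)_{h=0}^H\dto(\mathfrak R,\dots,\mathfrak R)
\end{equation}
if and only if
\begin{gather}
\int_{\YY^2}\frac{\sigma^2(r)\sigma^2(s)\,\mu(dr)\mu(ds)}{(1-2d(r))(1-2d(s))(2d(r)+2d(s)-1)}<\infty,\label{eq:E2}\\
N\EE(1\wedge\|\xi_N\|^2)\to0\quad\text{and}\quad N\big\|\EE\big[\xi_N\one_{\{\|\xi_N\|>1\}}\big]\big\|\to0.\label{eq:W}
\end{gather}
Moreover:
\begin{enumerate}[label=(\alph*)]
\item \eqref{eq:W} holds if $\EE\|\eps_0\|^4<\infty$.
\item If $\sup d<1/2$, then \eqref{eq:W} is equivalent to $N\EE(1\wedge\|N^{-T}\eps_0\|^4)\to0$.
\item If $1/4<\inf d\le\sup d<1/2$, then \eqref{eq:ros} holds if and only if $N\PP(\|N^{-T}\eps_0\|>1)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Since $2a+2b-1\ge\sqrt{(4a-1)(4b-1)}$, condition \eqref{eq:E2} holds as soon as the integral in \eqref{eq:DZ} is finite with $4d-1$ replaced by its square root. In case (c), a finite moment of order $1/\inf d$, which is less than four, suffices.
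\item If $\mu$ is finite, the moment condition in \eqref{eq:DZ} implies $\EE\|\eps_0\|^4<\infty$, and we recover Theorems 3.3 and 3.5 of \citet{DZ}. For infinite $\mu$, \eqref{eq:DZ} is not sufficient. Take counting measure on $\NN$, $d\equiv1/3$ and $\eps_0=\pm\one_{\{1,\dots,J\}}$, with an independent fair sign and $\PP(J\ge j)=j^{-5/4}$. Then $\EE\|\eps_0\|_{L^4}^4=\EE\|\eps_0\|^2=\EE J<\infty$, but $N\PP(\|N^{-T}\eps_0\|>1)\sim N^{1/6}$.
\end{enumerate}
\end{remark}

Our last result dispenses with \eqref{eq:power}.

\begin{theorem}[General coefficients]\label{th:general}
Let \eqref{eq:X} take values in $L^2(\YY)$, and assume \eqref{eq:P} and \eqref{eq:mom}. With the variance scaling, $(Z_{N,h})_{h=0}^H\dto(w\,\mathfrak M_h)_{h=0}^H$ for every $H$.
\end{theorem}

For $d<1/2$, condition \eqref{eq:P} covers fractional integration, $u_j=\prod_{q=1}^j(T+(q-1)I)/q$. It also covers $u_j=(j+1)^{T-I}L$ for any bounded operator $L$, whether or not $L$ commutes with $T$.

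\section{Gaussian and Rosenblatt Fields in Function Spaces}\label{s:fields}

Assume \eqref{eq:P}. Let $W$ be an isonormal Gaussian process over $\mathfrak H\doteq L^2(\RR)\otimes\cL$. Let $I_2$ be its double Wiener--It\^o integral, defined on $\mathfrak H^{\otimes2}=L^2(\RR^2)\otimes\cL^{\otimes2}$. It satisfies $\EE I_2(f)I_2(f')=\langle f,f'+f'^{\top}\rangle$. Let $W_0,W_1,\dots$ be isonormal processes over $\cL^{\otimes2}$, independent of each other and of $W$.

\subsection{The three off-diagonal fields}

With $\alpha_l$ built from the filters $x^r$ and $x^s$, define
\begin{align*}
\mathfrak G_h(r,s)&\doteq\sum_{l\ge1}W_l\big(\alpha_{h+l}+\alpha_{h-l}^\top\big)&&\text{on }\Lambda_-,\\
\mathfrak C(r,s)&\doteq\Be(a,b)\,W_0\big(\sin(\pi a)\,\phi_r\otimes\phi_s+\sin(\pi b)\,\phi_s\otimes\phi_r\big)&&\text{on }\Lambda_0,\\
\mathfrak R(r,s)&\doteq I_2(\mathfrak f_{a,b}\otimes\phi_r\otimes\phi_s)&&\text{on }\Lambda_+,
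\end{align*}
where $\mathfrak f_{a,b}(y_1,y_2)\doteq\int_0^1(t-y_1)_+^{a-1}(t-y_2)_+^{b-1}dt$. The first series converges by Lemma~\ref{le:mart} below. The last kernel is square integrable, since Tonelli's theorem gives
\begin{equation}\label{eq:fnorm}
\|\mathfrak f_{a,b}\|^2=c_ac_b\int_0^1\!\!\int_0^1|t-t'|^{2a+2b-2}\,dt\,dt'=\frac{c_ac_b}{(a+b)(2a+2b-1)}.
\end{equation}
The random measures $W^{(r)}(B)\doteq W(\one_B\otimes\phi_r)$ have covariances $\sigma(r,s)|B\cap B'|$, and $\mathfrak R(r,s)$ is the double integral of $\mathfrak f_{a,b}$ against $W^{(r)}$ and $W^{(s)}$. So $\mathfrak R$ is the Rosenblatt field of \citet{DZ}.

Let $\mathfrak O_h$ be the field equal to $\mathfrak G_h$, $\mathfrak C$ and $\mathfrak R$ on $\Lambda_-$, $\Lambda_0$ and $\Lambda_+$, respectively.

\subsection{The mixed field}

Let $F_h(e)\doteq A_h(e,e)-\Gamma_h$. At points where $F_h(\cdot)(r,s)\in\cL$, put $\mathfrak L_h(r,s)\doteq W(\one_{(0,1]}\otimes F_h(\cdot)(r,s))$. The proofs show that this holds almost everywhere on the sets where $\mathfrak L_h$ is used. The limit field is
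\[
\mathfrak M_h\doteq\mathfrak O_h+\one_-\mathfrak L_h .
\]
All these fields are measurable maps into a separable subspace of $L^2(\Omega)$, and we take jointly measurable versions.

The field $\mathfrak C$ is independent of the others. The fields $\mathfrak L_h$ and $\mathfrak R$ share the noise $W$. Under \eqref{eq:power} they are linked through the third moments $\EE\eps_0(r)\eps_0(s)\eps_0(r')$, an effect that \citet{D20} found in finite dimensions.

\section{Proofs of Main Results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{th:first}}

We first approximate the off-diagonal terms by a martingale, and then bound the remainder in \eqref{eq:dec}.

\begin{lemma}\label{le:mart}
Let $x,y$ be filters. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $x=y$ and $\sum_lt_x(l)^2<\infty$, or
\item $\|x_j\|=O(j^{a-1})$ and $\|y_j\|=O(j^{b-1})$ for some $a,b>0$ with $a+b<1/2$.
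\end{enumerate}
Then $\Sigma\doteq\sum_l\|\alpha_l\|^2<\infty$, and
\[
\sum_{i,j}\big\|k_{ij}^{N,h}-\alpha_{h+j-i}\one_{\{1\le i\vee j\le N\}}\big\|^2=o(N).
\]
\end{lemma}

\begin{proof}
We claim that $\Sigma=\sum_lt_x(l)t_y(l)$, with absolute convergence. In case (a), let $\hat x(\lambda)=\sum_je^{\ii j\lambda}x_j$. The Fourier coefficients of $\hat x\otimes\overline{\hat x}$ are $\alpha_l$, and those of $\|\hat x\|^2$ are $t_x(l)$. By Parseval's identity, both sides equal $(2\pi)^{-1}\int_{-\pi}^\pi\|\hat x\|^4$. In case (b), both sides are rearrangements of $\sum_{l,p,q}\langle x_{p+l},x_{q+l}\rangle\langle y_p,y_q\rangle$, which converges absolutely by \eqref{eq:g}.

By \eqref{eq:mass}, the two arrays being compared therefore both have mass $N\Sigma+o(N)$. Fix $L$ and let $B_L=\{(i,j):|i-j|\le L,\ 1\le i\vee j\le N\}$. At most $L^2$ pairs in $B_L$ have $j\le0$. For the other pairs,
\[
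\alpha_{h+j-i}-k^{N,h}_{ij}=\sum_{p>N-j}x_{p+h+j-i}\otimes y_p,
\]
which is bounded and tends to zero as $N-j\to\infty$. So the difference of the arrays has mass $o(N)$ on $B_L$. Each array then has mass $N\sum_{|l|\le L}\|\alpha_{h+l}\|^2+o(N)$ on $B_L$, and hence mass $N\sum_{|l|>L}\|\alpha_{h+l}\|^2+o(N)$ off $B_L$. Let $L\to\infty$.
\end{proof}

Let $R^M_{N,h}$ be defined like $R_{N,h}$, with $\Theta_i(e)\one_{\{|e|_u\le M\}}$ in place of $\Theta_i(e)$.

\begin{lemma}\label{le:rem}
For every $M$, $\EE\|R^M_{N,h}\|^2=o(N)$. Under \eqref{eq:mom}, also $\EE\|R_{N,h}\|^2=o(N)$ and $\EE\|A_h(\eps_0,\eps_0)\|^2<\infty$.
\end{lemma}

\begin{proof}
Let $m_{pq}=\EE|\langle u_{p+h}\eps_0,u_{q+h}\eps_0\rangle\langle u_p\eps_0,u_q\eps_0\rangle|$. Under \eqref{eq:mom}, Cauchy--Schwarz gives $\sum_{p,q}m_{pq}<\infty$, and this sum bounds $\EE\|A_h(\eps_0,\eps_0)\|^2$. By independence and dominated convergence,
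\[
\EE\|R_{N,h}\|^2\le\sum_{p,q}m_{pq}\sum_i|\theta_{ip}\theta_{iq}|\le2\sum_{p,q}m_{pq}(p\wedge N)=o(N).
\]
For $R^M_{N,h}$, insert $\one_{\{|\eps_0|_u\le M\}}$ in the definition of $m_{pq}$. Then $\sum_{p,q} m_{pq}\le M^4$ with no further assumption, and the same bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Assume (iii). By \eqref{eq:Q}, \eqref{eq:dec} and the two lemmas, the series \eqref{eq:M} converges in $L^2$ and
\[
\EE\Big\|N(\widehat\Gamma_{N,h}-\Gamma_h)-\sum_{n=1}^NM_{n,h}\Big\|^2=o(N).
\]
The vectors $M_n=(M_{n,h})_{h\le H}$ are stationary, ergodic, square integrable martingale differences. For a finite-rank projection $\Pi$, the sum $N^{-1/2}\sum_{n\le N}\Pi M_n$ is asymptotically normal with the covariance of $\Pi M_0$ \citep{Bil}. The omitted part has second moment $\EE\|(I-\Pi)M_0\|^2$ for every $N$, and this can be made arbitrarily small. This proves (ii) with the stated covariance. Clearly (ii) implies (i).

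Assume (i), and write $K=K^{N,0}$. Let $\{\eps_i'\}$ be an independent copy of $\{\eps_i\}$, and let $\{\delta_i\}$ be independent fair signs. Put $\tilde\eps_i=(\eps_i-\eps_i')/2$. The sequence $(\eps_i+\eps_i')/2+\delta_i\tilde\eps_i$ has the same law as $\{\eps_i\}$. Form $N(\widehat\Gamma_{N,0}-\Gamma_0)$ from it and condition on $(\eps,\eps')$.

Almost surely $\sum_i\|u_{n-i}\tilde\eps_i\|^2<\infty$, so the series $\sum_i\delta_iu_{n-i}\tilde\eps_i$ converges in $L^4$ with respect to the signs. Our statistic is thus an $L^2$ limit of quadratic polynomials in the signs. For $i<j$, its coefficient of $\delta_i\delta_j$ is
\[
P_{ij}=K_{ij}(\tilde\eps_i,\tilde\eps_j)+K_{ji}(\tilde\eps_j,\tilde\eps_i).
\]
Its conditional second moment is at least $\sum_{i<j}\|P_{ij}\|^2$. By (i) and Lemma~\ref{le:PZ}(a), there is $t<\infty$ such that $\PP(N^{-1}\sum_{i<j}\|P_{ij}\|^2>t)\le1/2$ for all $N$.

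For $i,l\ge1$ we have $K_{i,i+l}(e,e')=\sum_{p=0}^{N-i-l}u_{p+l}e\otimes u_pe'$, and $K_{i+l,i}(e',e)$ is its transpose. Apply Lemma~\ref{le:PZ}(c) to $\zeta_{N,i}=\sum_{l=1}^L\|P_{i,i+l}\|^2$ and let $L\to\infty$. This gives
\[
\sum_{l\ge1}\EE\|A_l(\tilde\eps_0,\tilde\eps_1)+A_{-l}(\tilde\eps_1,\tilde\eps_0)\|^2\le t .
\]
The terms with indices $l$ and $-l$ are equal, and the term with $l=0$ is finite. So the sum over $\ZZ$ is finite.

The tensors in that sum are the Fourier coefficients of $f_0\otimes\bar f_1+\bar f_1\otimes f_0$, where $f_i(\lambda)=\sum_pe^{\ii p\lambda}u_p\tilde\eps_i$. Now
\[
\|f_0\otimes\bar f_1+\bar f_1\otimes f_0\|^2=2\|f_0\|^2\|f_1\|^2+2|\langle f_0,\bar f_1\rangle|^2\ge2\|f_0\|^2\|f_1\|^2 .
\]
Parseval's identity and independence give $\int_{-\pi}^\pi(\EE\|f_0(\lambda)\|^2)^2d\lambda<\infty$. The Fourier coefficients of $\EE\|f_0\|^2$ are $\frac12\Tr\Gamma_l$, so \eqref{eq:trace} holds.

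By \eqref{eq:Q} and \eqref{eq:mass}, we now have $\EE\|O_{N,0}\|^2=O(N)$. Hence $N^{-1/2}(D_{N,0}+R_{N,0})$ is bounded in probability. By Lemma~\ref{le:PZ}(b), so is
\[
\frac1N\sum_{i=1}^N\|K_{ii}(\eps_i,\eps_i)-K_{ii}(\eps'_i,\eps'_i)\|^2 .
\]
Here $K_{ii}(e,e)=\sum_{p=0}^{N-i}u_pe\otimes u_pe$. Lemma~\ref{le:PZ}(c) yields $\EE\|A_0(\eps_0,\eps_0)-A_0(\eps_0',\eps_0')\|^2<\infty$, and \eqref{eq:mom} follows from Jensen's inequality.
\end{proof}

\subsection{Limits of the off-diagonal terms}

In this subsection we assume only \eqref{eq:X} and \eqref{eq:P}.

\begin{lemma}\label{le:fdd}
For any finite collection of triples $(h,r,s)$ and functions $g\in\cL$, the variables $O_{N,h}(r,s)/\nu_N(r,s)$ and $N^{-1/2}\sum_{n=1}^Ng(\eps_n)$ converge jointly in distribution to $\mathfrak O_h(r,s)$ and $W(\one_{(0,1]}\otimes g)$. Their second moments converge as well.
\end{lemma}

\begin{proof}
Let $\chi_i=\sqrt N\,\one_{((i-1)/N,i/N]}$. To an array $k$ in $\cL^{\otimes2}$ associate
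\begin{equation}\label{eq:iota}
\iota_Nk\doteq\sum_{i\ne j}(\chi_i\otimes\chi_j)\otimes k_{ij}\in\mathfrak H^{\otimes2}.
\end{equation}
Then
\begin{equation}\label{eq:same}
\EE Q(k)Q(k')=\sum_{i\ne j}\langle k_{ij},k'_{ij}+k_{ji}'^{\top}\rangle=\EE I_2(\iota_Nk)I_2(\iota_Nk').
\end{equation}

\emph{Step 1: covariances on $\Lambda_-\cup\Lambda_0$.} On $\Lambda_-$, Lemma~\ref{le:mart}(b) shows that $O_{N,h}(r,s)$ differs by $o(\sqrt N)$ in $L^2$ from
\[
\sum_{n=1}^N\sum_{l\ge1}(\alpha_{h+l}+\alpha_{h-l}^\top)(\eps_{n-l},\eps_n).
\]
The summands are orthogonal, so the normalized covariances converge to those of the fields $\mathfrak G_h$.

The same lemma shows that, for a point of $\Lambda_-$, the array $k^{N,h}/\nu_N$ has asymptotically small mass outside $\{|i-j|\le L\}$ when $L$ is large. For a point of $\Lambda_0$, \eqref{eq:mass} shows that the normalized array has bounded mass and that its mass on this band tends to zero. So the covariances between $\Lambda_-$ and $\Lambda_0$ vanish in the limit.

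Now take $(r,s),(r',s')\in\Lambda_0$, with exponents $(a,b)$ and $(a',b')$. Write $\gamma_l(r,r')=\EE X_l(r)X_0(r')$. By \eqref{eq:same} and \eqref{eq:mass}, $\EE O_{N,h}(r,s)O_{N,h'}(r',s')$ equals
\[
\sum_{m,n=1}^N\gamma_{m-n+h-h'}(r,r')\gamma_{m-n}(s,s')+\sum_{m,n=1}^N\gamma_{m-n+h}(r,s')\gamma_{m-n-h'}(s,r')+O(N).
\]
Apply \eqref{eq:cov} for $m-n\to\infty$ and for $m-n\to-\infty$. The first sum, divided by $N\log N$, converges to $\sigma(r,r')\sigma(s,s')$ times
\begin{multline*}
\Be(a',1-a-a')\Be(b',1-b-b')+\Be(a,1-a-a')\Be(b,1-b-b')\\
=\Be(a,b)\Be(a',b')\,\frac{\sin2\pi a+\sin2\pi a'}{2\sin\pi(a+a')}=\Be(a,b)\Be(a',b')\cos\pi(a-a').
\end{multline*}
Here we used Euler's reflection formula and $a+b=a'+b'=1/2$. The second sum has the same limit with $r'$ and $s'$ exchanged. The limiting covariance is therefore
\[
\Be(a,b)\Be(a',b')\big[\sigma(r,r')\sigma(s,s')\cos\pi(a-a')+\sigma(r,s')\sigma(s,r')\cos\pi(a-b')\big].
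\]
Since $\sin\pi b=\cos\pi a$ and $\sin\pi b'=\cos\pi a'$, this is $\EE\mathfrak C(r,s)\mathfrak C(r',s')$.

\emph{Step 2: operator norms on $\Lambda_-\cup\Lambda_0$.} On $\Lambda_-$, increase $a$ and $b$ to positive numbers with sum below $1/2$. We have $\|k^{N,h}_{ij}\|\le(P^\top P')_{ij}$, where $P_{ni}=\|x^r_{n+h-i}\|$ and $P'_{nj}=\|x^s_{n-j}\|$ for $1\le n\le N$. By \eqref{eq:g}, the symmetric $N\times N$ matrix $PP^\top$ has row sums $O(N^{2a})$. The same argument applies to $P'$. Hence $\|P^\top P'\|_\op=O(N^{a+b})=o(\nu_N)$. It follows that $\|\iota_Nk^{N,h}\|_\op=o(\nu_N)$, and that
\begin{equation}\label{eq:infl}
\sup_i\sum_{j\neq i}\big(\|k^{N,h}_{ij}\|^2+\|k^{N,h}_{ji}\|^2\big)=o(\nu_N^2).
\end{equation}

\emph{Step 3: kernels on $\Lambda_+$.} We claim that
\begin{equation}\label{eq:kern}
\iota_Nk^{N,h}/\nu_N\to\mathfrak f_{a,b}\otimes\phi_r\otimes\phi_s\quad\text{in }\mathfrak H^{\otimes2}.
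\end{equation}
In the scalar case this goes back to \citet{Sur}. By \eqref{eq:cov}, the filter $\tilde x_j=x_j^r-(j+1)_+^{a-1}\phi_r$ satisfies $t_{\tilde x}(l)=o(|l|^{2a-1})$, and likewise for $s$. By \eqref{eq:mass}, we may therefore assume that both filters are exact powers. We may also add the terms with $i=j$ to \eqref{eq:iota}. The left side of \eqref{eq:kern} is then $f_N\otimes\phi_r\otimes\phi_s$, where
\[
f_N(y_1,y_2)=\int_0^1\Big(\frac{\lceil Nt\rceil+h+1-\lceil Ny_1\rceil}N\Big)_+^{a-1}\Big(\frac{\lceil Nt\rceil+1-\lceil Ny_2\rceil}N\Big)_+^{b-1}dt .
\]
Fatou's lemma gives $\liminf_N\langle f_N,\mathfrak f_{a,b}\rangle\ge\|\mathfrak f_{a,b}\|^2$. Also $\|f_N\|\to\|\mathfrak f_{a,b}\|$, by \eqref{eq:mass}, \eqref{eq:kappa} and \eqref{eq:fnorm}. This proves \eqref{eq:kern}. The squares of an $L^2$-convergent sequence have uniformly small integrals over strips of width $1/N$. So \eqref{eq:infl} holds on $\Lambda_+$ too.

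\emph{Step 4: conclusion.} We check the hypotheses of Lemma~\ref{le:inv} for the arrays $k^{N,h}/\nu_N$. Their mass is bounded, and \eqref{eq:infl} holds. Put $[x]_a=\sup_{j\ge0}(j+1)^{1-a}\|x_j\|$, with the exponents increased on $\Lambda_-$ as in Step 2. By \eqref{eq:mass} and \eqref{eq:g}, the array built from filters $x,y$ has mass at most $C_{a,b}\nu_N^2[x]_a^2[y]_b^2$. The sequence $(j+1)^{1-a}x^r_j$ converges, so it is relatively compact in $\cL$. Hence $[x^r-\Pi_mx^r]_a\to0$ for the projections $\Pi_m$ of Lemma~\ref{le:inv}, and likewise for $s$. This gives the last hypothesis. All three hypotheses pass to linear combinations.

Consider a linear combination of the variables in the statement. By Lemma~\ref{le:inv}, its characteristic function at $1$ differs by $o(1)$ from that of
\[
I_2(f_N')+I_2(f_N'')+W(\one_{(0,1]}\otimes g),
\]
where $f_N'$ collects the points of $\Lambda_-\cup\Lambda_0$ and $f_N''$ those of $\Lambda_+$. By Step 3, $I_2(f''_N)$ converges in $L^2$ to the corresponding combination of values of $\mathfrak R$. By Steps 1 and 2 and Lemma~\ref{le:gauss}(b), $I_2(f_N')$ is asymptotically normal and asymptotically independent of $W$. Its limiting variance is that of the corresponding combination of values of $\mathfrak G_h$ and $\mathfrak C$. This proves joint convergence. The second moments converge by Steps 1 and 3 and \eqref{eq:same}.
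\end{proof}

\begin{lemma}\label{le:off}
Let $w_N\ge0$ be measurable, with $w_N\nu_N\to w$ pointwise and $\sup_Nw_N^2V_N$ integrable. Let $G_0,\dots,G_H\in\cL(L^2(\YY^2))$. Then, in $L^2(\YY^2)^{2H+2}$,
\[
\Big(w_NO_{N,h},\ N^{-1/2}\sum_{n=1}^NG_h(\eps_n)\Big)_{h=0}^H\dto\big(w\,\mathfrak O_h,\ W(\one_{(0,1]}\otimes G_h)\big)_{h=0}^H,
\]
where $W$ is applied at each point $(r,s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:mass}, the second moments at $(r,s)$ are at most $2\sup_Nw_N^2V_N(r,s)$ and $\EE G_h(\eps_0)(r,s)^2$, respectively. Both bounds are integrable. Combine Lemma~\ref{le:fdd} with Lemma~\ref{le:lift}, applied to the disjoint union of $2H+2$ copies of $\YY^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}

Assume \eqref{eq:power}. In this subsection, $w_N$ is either the variance scaling or $\one_B/\nu_N$ for a measurable set $B\subset\YY^2$. In the second case $w=\one_B$. The choice $B=\YY^2$ is the power scaling; smaller sets are needed to prove that \eqref{eq:E} is necessary.

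\begin{lemma}\label{le:scal}
These scalings satisfy
\begin{gather}
w_N\le2N^{-\max(1/2,\,a+b)},\qquad w_N^2V_N\le6w^2\kappa,\label{eq:S1}\\
\sqrt Nw_N\to w\one_-\ \text{ pointwise},\qquad \sqrt Nw_N\ge w\ \text{ on }\Lambda_-.\label{eq:S2}
\end{gather}
\end{lemma}

\begin{proof}
We have $w_N\nu_N\to w$ everywhere and $V_N\le N\kappa$ on $\Lambda_-$. This gives \eqref{eq:S2}.

For the variance scaling, $w_N^2V_N=v\otimes v=w^2\kappa$. The terms with $m=n$ in $V_N$ give $w_N\le N^{-1/2}$. On $\Lambda_+$, \eqref{eq:g} gives $g_a(l)/g_a(0)\ge N^{2a-1}/2$ for $|l|<N$, and likewise for $b$. Hence $w_N\le2N^{-a-b}$ there.

For $\one_B/\nu_N$, only the second bound in \eqref{eq:S1} on $\Lambda_0\cup\Lambda_+$ needs proof. With $\vartheta=2a+2b-1\in[0,1)$, \eqref{eq:g} gives
\[
V_N\le Nc_ac_b\,\sigma^2(r)\sigma^2(s)\Big(4+2\sum_{l=1}^Nl^{\vartheta-1}\Big).
\]
The last factor is at most $8\log N$ if $\vartheta=0$, and at most $6N^\vartheta/\vartheta$ if $\vartheta>0$. Now compare with \eqref{eq:kappa}.
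\end{proof}

The next lemma uses no moment beyond the second, and allows $d$ to approach $1/2$.

\begin{lemma}\label{le:cob}
$\EE\|w_NR_{N,h}\|\to0$. Consequently,
\begin{equation}\label{eq:red}
Z_{N,h}=w_NO_{N,h}+\frac{z_h}{z_0}S_N+o_{\PP}(1).
\end{equation}
\end{lemma}

\begin{proof}
For $q=p+1\le N$, \eqref{eq:S1} gives
\[
q\,w_Nq^{a+b-2}\le2q^{-1}(q/N)^{\max(1/2,\,a+b)}\le2(qN)^{-1/2}.
\]
Hence $\sum_{p<N}p\,\|w_N(u_{p+h}e\otimes u_pe)\|\le4\|e\|^2\le4|e|_u^2$. For $p\ge N$ we use the bound $w_N\le2N^{-a}N^{-b}$, which factorizes:
\begin{equation}\label{eq:tail}
N\sum_{p\ge N}\|w_N(u_{p+h}e\otimes u_pe)\|\le2\int_\YY e^2N^{1-2d}\sum_{q>N}q^{2d-2}\,d\mu\le2\int_\YY\frac{e^2}{1-2d}\,d\mu\le2|e|_u^2 .
\end{equation}
Since $\sum_i|\theta_{ip}|=2(p\wedge N)$, we obtain $\sum_i\|w_N\Theta_i(e)\|\le12|e|_u^2$. The $\eps_i$ have a common law, so
\[
\sup_N\EE\|w_N(R_{N,h}-R^M_{N,h})\|\le24\,\EE\big[|\eps_0|_u^2\one_{\{|\eps_0|_u>M\}}\big].
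\]
This tends to zero as $M\to\infty$. For fixed $M$, Lemma~\ref{le:rem} and $w_N\le2N^{-1/2}$ give $\EE\|w_NR^M_{N,h}\|^2\to0$. Finally, \eqref{eq:red} follows from \eqref{eq:dec}.
\end{proof}

On $\Lambda_0\cup\Lambda_+$, only large innovations contribute to $S_N$. The other terms hardly depend on these, which leads to asymptotic independence.

\begin{lemma}\label{le:ind}
Assume \eqref{eq:E}. Let $F\in\cL(L^2(\YY^2))$ and $U_N=\big((w_NO_{N,h})_{h\le H},\,N^{-1/2}\sum_{n\le N}F(\eps_n)\big)$. For all bounded Lipschitz functions $f$ and $g$,
\[
\operatorname{Cov}\big(f(U_N),g(\one_\ge S_N)\big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $J_n=\one_{\{|\eps_n|_u>M\}}$, with $M$ so large that $p_M=\EE J_0\le1/2$. Let $S_N^\bullet$ be the centered version of $w_N\one_\ge\sum_{n\le N}J_nA_0(\eps_n,\eps_n)$. By Lemma~\ref{le:scal} and dominated convergence,
\[
\EE\|\one_\ge S_N-S_N^\bullet\|^2\le\EE\big[(1-J_0)\|\sqrt Nw_N\one_\ge A_0(\eps_0,\eps_0)\|^2\big]\to0\qquad(N\to\infty).
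\]

Put $\eps_n^\circ=\eps_n$ if $J_n=0$. Otherwise let $\eps_n^\circ$ be an independent draw from the law of $\eps_0$ given $J_0=0$. The sequence $\{\eps_n^\circ\}$ is i.i.d.\ and independent of $\{J_n\eps_n\}$, hence of $S_N^\bullet$. For $G\in\cL(\KK)$, let $G_n^\circ=G(\eps_n^\circ)-\EE G(\eps_n^\circ)$. Then
\begin{equation}\label{eq:couple}
\EE\|G(\eps_n)-G_n^\circ\|^2\le2\EE\big[J_0\|G(\eps_0)\|^2\big]+\frac{2p_M}{1-p_M}\EE\|G(\eps_0)\|^2 .
\end{equation}
The right side is at most $4\EE\|G(\eps_0)\|^2$ and tends to zero as $M\to\infty$. For $G=\phi_r$, write the left side as $\eta_M(r)^2\sigma^2(r)$. Then $0\le\eta_M\le2$, and $\eta_M\to0$ pointwise.

Form $O^\circ_{N,h}$ and $U_N^\circ$ by replacing $\eps_n$ with $\eps_n^\circ-\EE\eps_n^\circ$ in $O_{N,h}$, and $F(\eps_n)$ with $F_n^\circ$. The pairs $(\eps_n,\eps_n^\circ)$ are i.i.d., so \eqref{eq:Q} applies to them. Together with \eqref{eq:S1}, it gives
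\[
\EE\|w_N(O_{N,h}-O^\circ_{N,h})\|^2\le12\int_{\YY^2}w^2\kappa\,\big(\eta_M(r)+3\eta_M(s)\big)^2\,\mu(dr)\mu(ds).
\]
By \eqref{eq:E}, dominated convergence and \eqref{eq:couple} for $G=F$, we get $\sup_N\EE\|U_N-U_N^\circ\|^2\to0$ as $M\to\infty$. Since $U_N^\circ$ and $S_N^\bullet$ are independent, the claim follows on letting $N\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
For the variance scaling, $w^2\kappa=v\otimes v$ is integrable, so \eqref{eq:E} holds. Clearly (ii) implies (i).

\emph{Step 1: identification of the limit.} Assume \eqref{eq:E} and that $\{S_N\}$ is tight. Let $\psi_N=w/(\sqrt Nw_N)$ on $\Lambda_-$, with $0/0=1$, and let $\psi_N=0$ elsewhere. By \eqref{eq:S2}, $0\le\psi_N\le1$ and $\psi_N\to\one_-$. The function $w\one_-$ is bounded. Put $F=w\one_-F_0$. By \eqref{eq:strong},
\[
N^{-1/2}\sum_{n=1}^NF(\eps_n)=\psi_NS_N=\one_-S_N+o_{\PP}(1).
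\]
The left side is thus bounded in probability, and Lemma~\ref{le:PZ}(b) and (c) give $\EE\|F(\eps_0)\|^2<\infty$.

Lemma~\ref{le:off} now applies by \eqref{eq:S1}, and so does Lemma~\ref{le:ind}. Combine them with \eqref{eq:red} and the identity $\mathfrak L_h=(z_h/z_0)\mathfrak L_0$. Along any subsequence on which $\one_\ge S_N\dto S$, we obtain both \eqref{eq:limit} and
\begin{equation}\label{eq:Slim}
S_N\dto w\one_-\mathfrak L_0+S,
\end{equation}
with $S$ independent of $W,W_0,W_1,\dots$. In particular, (iii) implies (ii) and \eqref{eq:limit}.

\emph{Step 2: (i) and \eqref{eq:E} imply that $S_N$ converges.} Let $Z_{N,0}\dto Z$. By Lemma~\ref{le:off}, $\{w_NO_{N,0}\}$ is tight. So $\{S_N\}$ is tight by \eqref{eq:red}. By Step 1, every subsequential limit $S$ of $\one_\ge S_N$ satisfies
\[
\EE e^{\ii\langle Z,\varphi\rangle}=\EE e^{\ii\langle w\mathfrak M_0,\varphi\rangle}\;\EE e^{\ii\langle S,\varphi\rangle},\qquad\varphi\in L^2(\YY^2).
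\]
The variable $\langle w\mathfrak M_0,\varphi\rangle$ has the form $I_2(f)+W(g)$ plus an independent Gaussian variable. By Lemma~\ref{le:gauss}(a), the first factor on the right never vanishes. So the law of $Z$ determines the law of $S$, and $S_N$ converges by \eqref{eq:Slim}.

\emph{Step 3: (i) implies \eqref{eq:E}.} Only the power scaling needs attention. Let $Z_{N,0}\dto Z$, and let $B_m=\{\kappa\le m\,v\otimes v\}$. These sets increase to $\YY^2$. The scaling $\one_{B_m}/\nu_N$ satisfies both (i) and \eqref{eq:E}. By Steps 1 and 2, $\one_{B_m}Z$ is distributed as $\one_{B_m}\mathfrak M_0$ plus an independent term. Condition on that term and apply Lemma~\ref{le:PZ}(a). Since $\mathfrak M_0$ is centered,
\[
\PP\big(\|Z\|^2\ge\tfrac12\EE\|\one_{B_m}\mathfrak M_0\|^2\big)\ge1/324\qquad\text{for every }m.
\]
So these expectations are bounded in $m$. As $\mathfrak G_0$ and $\mathfrak L_0$ are independent, it follows that $\EE\mathfrak O_0(r,s)^2$ is integrable over $\YY^2$.

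Under \eqref{eq:power}, each $k^{N,0}_{ij}$ is a nonnegative multiple of $\phi_r\otimes\phi_s$, and $\langle\phi_r\otimes\phi_s,\phi_s\otimes\phi_r\rangle=\sigma(r,s)^2\ge0$. Hence \eqref{eq:same} and \eqref{eq:mass} give $\EE O_{N,0}(r,s)^2\ge V_N(r,s)-Nv(r)v(s)$. Divide by $\nu_N^2\ge N$ and use Lemma~\ref{le:fdd}. We obtain $\kappa\le\EE\mathfrak O_0^2+v\otimes v$, so $\kappa$ is integrable.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:four}}\label{ss:four}

By Theorem~\ref{th:all}, it suffices to show that $\one_-S_N$ converges in distribution and that $\one_\ge S_N\to0$ in probability. The first claim follows from the i.i.d.\ CLT, \eqref{eq:strong} and Lemma~\ref{le:scal}, since $z_0\le\sum_qq^{-3/2}$ on $\Lambda_-$.

For the second, split $z_0=z_N'+z_N''$, where $z_N'=\sum_{q\le N}q^{a+b-2}$. By \eqref{eq:S1},
\[
\sqrt Nw_N\one_\ge z_N'\le2\,\one_\ge\sum_{q\le N}q^{-3/2}(q/N)^{a+b-1/2}\le2\sum_{q\ge1}q^{-3/2}.
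\]
The left side tends to zero pointwise by \eqref{eq:S2}. Since $\EE\|\eps_0\otimes\eps_0\|^2<\infty$, the contribution of $z_N'$ to $\one_\ge S_N$ tends to zero in $L^2$.

By \eqref{eq:tail}, $\|w_Nz_N''(e\otimes e)\|\le2|e|_u^2/N$. Split the contribution of $z_N''$ according to whether $|\eps_n|_u\le M$, and center both parts. The first has second moment at most $4M^4/N$. The second has mean norm at most $4\EE[|\eps_0|_u^2\one_{\{|\eps_0|_u>M\}}]$. Let $N\to\infty$ and then $M\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th:second}}

Use the power scaling. Here $\Lambda_+=\YY^2$, and \eqref{eq:E2} is equivalent to \eqref{eq:E} by \eqref{eq:g}. Step 2 in the proof of Theorem~\ref{th:all} showed that the limit law determines the law of $S$. So \eqref{eq:ros} holds if and only if \eqref{eq:E2} holds and $S_N\to0$ in probability. Now $S_N=\sum_{n\le N}(\xi_{N,n}-\EE\xi_N)$, where the $\xi_{N,n}$ are independent copies of $\xi_N$. We show that $S_N\to0$ in probability if and only if \eqref{eq:W} holds. This is a form of the classical degenerate convergence criterion.

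If the first condition in \eqref{eq:W} holds, truncation at norm one gives
\[
S_N=-N\EE\big[\xi_N\one_{\{\|\xi_N\|>1\}}\big]+o_{\PP}(1).
\]
It therefore remains to deduce the first condition from $S_N\to0$. Let primes denote independent copies. By Lemma~\ref{le:PZ}(b), $\sum_{n\le N}\|\xi_{N,n}-\xi'_{N,n}\|^2\to0$ in probability. Hence $(\EE\exp(-\|\xi_N-\xi_N'\|^2))^N\to1$, and so $N\EE(1\wedge\|\xi_N-\xi_N'\|^2)\to0$. Since $\PP(\|\xi_N'\|\le2\EE\|\xi_N\|)\ge1/2$,
\[
\EE(1\wedge\|\xi_N\|^2)\le4\EE(1\wedge\|\xi_N-\xi_N'\|^2)+16(\EE\|\xi_N\|)^2 .
\]
Finally, $\sqrt N\,\EE\|\xi_N\|=\EE\|N^{1/2-a-b}A_0(\eps_0,\eps_0)\|\to0$ by dominated convergence. This proves the main equivalence. Part (a) follows because Section~\ref{ss:four} shows $S_N\to0$ without using \eqref{eq:E}.

For (b), let $\overline d=\sup d<1/2$. Then $1\le z_0\le C$ for a constant $C$, so $\|N^{-T}\eps_0\|^2\le\|\xi_N\|\le C\|N^{-T}\eps_0\|^2$. The condition in (b) is thus equivalent to the first half of \eqref{eq:W}. We show that it implies the second half.

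Let $\tau=\min\{n\ge1:\|n^{-T}\eps_0\|\le1\}$. Then $\{\tau>N\}=\{\|N^{-T}\eps_0\|>1\}$, so $\PP(\tau>N)=o(1/N)$. On $\{\tau>N\}$ we have $\|N^{-T}\eps_0\|\le(\tau/N)^{\overline d}$. Therefore
\[
N\EE\big[\|\xi_N\|\one_{\{\|\xi_N\|>1\}}\big]\le CN\PP(\|\xi_N\|>1)+C\sum_{m\ge0}2^{2\overline d(m+1)}N\PP(\tau>2^mN).
\]
The right side tends to zero because $2\overline d<1$.

For (c), let $\underline d=\inf d>1/4$. Condition \eqref{eq:E2} is now automatic, and the condition in (b) implies $\PP(\tau>N)=o(1/N)$. Conversely, assume the latter. On $\{\tau\le N\}$ we have $\|N^{-T}\eps_0\|\le(\tau/N)^{\underline d}$. Hence
\[
N\EE(1\wedge\|N^{-T}\eps_0\|^4)\le N\PP(\tau>N)+2N^{1-4\underline d}\sum_{n=1}^Nn^{4\underline d-1}\PP(\tau\ge n),
\]
which tends to zero because $4\underline d>1$. \qed

\subsection{Proof of Theorem~\ref{th:general}}

For the variance scaling, $w_N^2V_N=v\otimes v$ is integrable. Also $\sqrt Nw_N\le1$, and $\sqrt Nw_N\to w\one_-$ pointwise. By Lemma~\ref{le:rem}, $w_NR_{N,h}\to0$ in $L^2$ and $F_h\in\cL(L^2(\YY^2))$. Lemma~\ref{le:off} with $G_h=F_h$ gives
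\[
(w_NO_{N,h},\,N^{-1/2}D_{N,h})_{h=0}^H\dto(w\,\mathfrak O_h,\,\mathfrak L_h)_{h=0}^H .
\]
By \eqref{eq:strong}, $w_ND_{N,h}=w\one_-N^{-1/2}D_{N,h}+o_{\PP}(1)$. The theorem follows from \eqref{eq:dec}. \qed

\section{Some Open Questions}\label{s:open}

The arguments above leave two natural problems unresolved.

\begin{openquest}
Theorem~\ref{th:general} gives only a sufficient condition, because the proof of Lemma~\ref{le:cob} uses the exact form \eqref{eq:power}. Is there a necessary and sufficient condition under \eqref{eq:P} alone? One may also ask what happens on $\Lambda_0$ when \eqref{eq:P} contains slowly varying factors that depend on $r$.
\end{openquest}

\begin{openquest}
We have not studied the processes obtained by summing up to $\lfloor Nt\rfloor$. Do the conditions of Theorem~\ref{th:all} imply their convergence in the Skorokhod space?
\end{openquest}

\appendix
\section{Some Technical Results}\label{s:app}

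The following lemmas are versions of known tools. We prove them in the forms used above.

\begin{lemma}\label{le:PZ}
\begin{enumerate}[label=(\alph*)]
\item Let $F$ be Hilbert space-valued and an $L^2$ limit of polynomials of degree at most two in independent fair signs, or in independent Gaussian variables. Then $\PP(\|F\|^2\ge\frac12\EE\|F\|^2)\ge1/324$.
\item Let $\{\xi_i\}$ be independent and Hilbert space-valued with $\sum_i\|\xi_i\|<\infty$ almost surely, and let $\{\xi_i'\}$ be an independent copy. Then, for $t>0$,
\[
\PP\Big(\sum_i\|\xi_i-\xi_i'\|^2>8t\Big)\le324\,\PP\Big(\Big\|\sum_i\xi_i\Big\|^2>t\Big).
\]
\item Let $\zeta_{N,1},\dots,\zeta_{N,N}\ge0$ be $L$-dependent, with $L$ fixed. Suppose that the law of $\zeta_{N,i}$ depends only on $N-i$ and converges to that of $\zeta$ as $N-i\to\infty$. If $\PP(N^{-1}\sum_i\zeta_{N,i}>t)\le1/2$ for all $N$, then $\EE\zeta\le t$.
\end{enumerate}
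\end{lemma}

\begin{proof}
(a) Each coordinate of $F$ satisfies the hypercontractive bound $\EE F_k^4\le81(\EE F_k^2)^2$; see \citet[Chapters 9 and 11]{OD}. By Cauchy--Schwarz, $\EE\|F\|^4\le81(\EE\|F\|^2)^2$. Apply the Paley--Zygmund inequality to $\|F\|^2$.

(b) With independent fair signs $\delta_i$, the sum $\frac12\sum_i(\xi_i+\xi_i'+\delta_i(\xi_i-\xi_i'))$ has the law of $\sum_i\xi_i$. Given $(\xi,\xi')$, its second moment is at least $\frac14\sum_i\|\xi_i-\xi_i'\|^2$. Apply (a) conditionally.

(c) For fixed $M$, the mean of $N^{-1}\sum_i(\zeta_{N,i}\wedge M)$ tends to $\EE(\zeta\wedge M)$, and its variance tends to zero. So $\EE(\zeta\wedge M)\le t$. Let $M\to\infty$.
\end{proof}

Next is a Lindeberg principle of the kind developed by \citet{Rotar} and \citet{MOO}. Bounded functions are dense in $\cL$, so $\cL$ has an orthonormal basis $\{\eta_p\}$ of bounded functions. Let $\Pi_m$ be the projection onto the span of the $\eta_p$ with $p\le m$. Recall $\iota_N$ from \eqref{eq:iota}.

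\begin{lemma}\label{le:inv}
Let $g\in\cL$, and let $k^N$ be arrays in $\cL^{\otimes2}$ of bounded mass such that
\[
\lim_{N\to\infty}\sup_i\sum_{j\ne i}\big(\|k_{ij}^N\|^2+\|k_{ji}^N\|^2\big)=0,\qquad
\lim_{m\to\infty}\sup_N\sum_{i,j}\|k^N_{ij}-\Pi_m^{\otimes2}k^N_{ij}\|^2=0 .
\]
Then
\[
\EE\exp\Big(\ii Q(k^N)+\ii N^{-1/2}\sum_{n=1}^Ng(\eps_n)\Big)-\EE\exp\big(\ii I_2(\iota_Nk^N)+\ii W(\one_{(0,1]}\otimes g)\big)\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, \eqref{eq:same} and the last hypothesis, we may assume that $g=\Pi_mg$ and $k^N_{ij}=\Pi_m^{\otimes2}k_{ij}^N$ for a fixed $m$. By $L^2$ approximation, we may also assume that each array has finitely many nonzero entries. The two exponents are then one polynomial, evaluated at the independent vectors $(\eta_p(\eps_i))_{p\le m}$ and $(W(\chi_i\otimes\eta_p))_{p\le m}$, respectively. These vectors are centered, have identity covariance, and have bounded fourth moments.

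Exchange the vectors one at a time. As a function of the $i$th vector $y$, the polynomial is $U_i+\langle y,U'_i\rangle$. Here $(U_i,U_i')$ depends only on the other vectors, and $U_i'$ is affine in them. Thus $\EE\|U_i'\|^4\le C\tau_i^2$, where $C$ does not depend on $N$ or $i$, and
\[
\tau_i=\sum_{j\ne i}\big(\|k^N_{ij}\|^2+\|k^N_{ji}\|^2\big)+N^{-1}\one_{\{1\le i\le N\}}.
\]
In the Taylor expansion in $y$, the terms up to order two have the same expectation before and after the exchange. So the $i$th exchange costs at most $C'\tau_i^{3/2}$. The total is at most $C'\sup_i\tau_i^{1/2}\sum_i\tau_i$, which tends to zero.
\end{proof}

Part (b) of the next lemma is a second-chaos instance of the asymptotic independence studied by \citet{NR}.

\begin{lemma}\label{le:gauss}
\begin{enumerate}[label=(\alph*)]
\item For $f\in\mathfrak H^{\otimes2}$ and $g\in\mathfrak H$, we have $\EE e^{\ii I_2(f)+\ii W(g)}\ne0$.
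\item If $\|f_N\|_\op\to0$ and $\EE I_2(f_N)^2\to s^2$, then $\EE[e^{\ii I_2(f_N)}\Phi]\to e^{-s^2/2}\EE\Phi$ for every square integrable $W$-measurable $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize the symmetrization of $f$. Let $\lambda_k$ be its eigenvalues, and let $g_k$ be the coordinates of $g$ in an orthonormal eigenbasis. Then
\[
\EE e^{\ii I_2(f)+\ii W(g)}=\exp\sum_k\Big(-\ii\lambda_k-\frac12\log(1-2\ii\lambda_k)-\frac{g_k^2}{2(1-2\ii\lambda_k)}\Big).
\]
The series converges absolutely, which proves (a). In (b), $\sup_k|\lambda_k|\to0$ and $2\sum_k\lambda_k^2\to s^2$, so the exponent tends to $-s^2/2-\|g\|^2/2$. This is the claim for $\Phi=e^{\ii W(g)}$. Such variables span a dense subspace of the square integrable $W$-measurable variables.
\end{proof}

The last lemma is a special case of the criterion of \citet{CK}, which \citet{DZ} also use.

\begin{lemma}\label{le:lift}
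Let $Y_N$ and $Y$ be measurable real processes on a $\sigma$-finite measure space $(\mathbb T,m)$ with $L^2(m)$ separable. Suppose that, outside a null set, the finite-dimensional distributions of $Y_N$ converge to those of $Y$ and $\EE Y_N(t)^2\to\EE Y(t)^2$. If $\sup_N\EE Y_N(t)^2$ is integrable, then $Y_N\dto Y$ in $L^2(m)$.
\end{lemma}

\begin{proof}
The map $t\mapsto Y(t)$ belongs to $L^2(m;L^2(\Omega))$. Given $\delta>0$, we can therefore choose sets $B_1,\dots,B_k$ of finite measure and points $t_1,\dots,t_k$ outside the null set such that
\[
\int\EE\Big|Y(t)-\sum_{i=1}^k\one_{B_i}(t)Y(t_i)\Big|^2m(dt)<\delta .
\]
The hypotheses make $\{Y_N(t)^2\}_N$ uniformly integrable for each $t$ outside the null set, so mixed second moments converge. By dominated convergence, the same inequality holds for $Y_N$ when $N$ is large. Moreover, $\sum_i\one_{B_i}Y_N(t_i)\dto\sum_i\one_{B_i}Y(t_i)$ in $L^2(m)$. Let $\delta\to0$.
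\end{proof}

\end{document}
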